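\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\e}{\mathsf e}
\renewcommand{\i}{\mathsf i}

\title[Optimal improved inequalities on the sphere]{The optimal improvement of the subcritical interpolation inequalities on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the best possible improvement function in the interpolation inequalities on $\Sd$, for all dimensions and all subcritical exponents $p>1$, together with all cases of equality. This answers a question of Dolbeault, Esteban, Kowalczyk and Loss. For $1<p\le2+2/d$, we deduce closed-form inequalities with sharp constants, including a sharp improved logarithmic Sobolev inequality. The main step is the uniqueness of the monotone solution of the Euler--Lagrange equation beyond the bifurcation point.
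\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $1<p<2^*$, with $2^*=2d/(d-2)$ if $d\ge3$ and $2^*=\infty$ otherwise. Every real valued $u\in\mathrm H^1(\Sd)$ satisfies
\begin{equation}\label{GNS}
d\,\e\le\i\,,\qquad\e=\e[u]:=\frac{\|u\|_p^2-\|u\|_2^2}{p-2}\,,\qquad\i=\i[u]:=\|\nabla u\|_2^2\,.
\end{equation}
Norms refer to the uniform probability measure $d\mu$. For $p=2$, the entropy is the limit $\e=\frac12\int_{\Sd}u^2\log(u^2/\|u\|_2^2)\,d\mu$. Inequality~\eqref{GNS} is proved in \cite{BE,BV,Be}, and equality holds only for constants: see for instance \cite[Theorems~3 and~6]{BDS}.

The ratio $\e/\|u\|_2^2$ ranges over $[0,s_\star)$, where $s_\star=1/(2-p)$ if $p<2$ and $s_\star=\infty$ if $p\ge2$. As in \cite{DEKL}, we look for functions $\Phi(s)\ge s$ on this interval such that
\begin{equation}\label{Improved}
d\,\|u\|_2^2\;\Phi\left(\frac{\e}{\|u\|_2^2}\right)\le\i\quad\forall\,u\in\mathrm H^1(\Sd)\setminus\{0\}\,.
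\end{equation}
Our purpose is to find the largest one. With $q:=p-2$, a distinguished family of candidates is
\begin{equation}\label{Phigamma}
\Phi_\gamma(s):=\frac{(1+q\,s)^{1+\gamma/q}-1}{q+\gamma}=s+\frac\gamma2\,s^2+O(s^3)\,,
\end{equation}
extended by continuity to $q=0$ and to $q+\gamma=0$.

Let us recall what is known. Building on the work of Demange \cite{Dem}, Dolbeault, Esteban, Kowalczyk and Loss \cite[Theorem~1.1]{DEKL} constructed functions $\Phi$ by the \emph{carr\'e du champ} method, and asked what an optimal $\Phi$ could be. Set
\[
\gamma_1:=\frac{d\,(p-1)}{d+2}-\Big(\frac{d-1}{d+2}\Big)^2(p-1)^2\,.
\]
When $\gamma_1>0$, their heat flow estimate is \eqref{Improved} with $\Phi_{\gamma_1/2}$. Dolbeault and Esteban \cite{DE} obtained $\Phi_{\gamma_1}$, and also revisited the bounds given by nonlinear flows. Frank \cite{Fr} proved that $\i-d\,\e$ controls the fourth power of a distance to the constants, and that this power is optimal. Brigati, Dolbeault and Simonov \cite{BDS} made the estimate constructive. Bou Dagher and Dolbeault \cite{BD} studied the family~\eqref{Phigamma} as a model of phase transition, with formal and numerical results on the branch of solutions that bifurcates from the constants. The expectation that this branch consists of optimizers is recorded in \cite[Section~1.2]{Do}. The recent sharp inequalities of Wang and Zhang \cite{WZ} involve three Lebesgue norms and belong to a different family. To our knowledge, neither the optimal $\Phi$ nor the optimal $\gamma$ has been determined.

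Our strategy has three steps.

\smallskip\noindent 1) By Legendre duality and symmetrization, the optimal $\Phi$ is governed by
\begin{equation}\label{EL}
-\Delta u=\Lambda\,f(u)\,,\qquad f(u):=\frac{u^{p-1}-u}{p-2}\quad\big(f(u):=u\log u\ \text{ if }p=2\big)\,,
\end{equation}
with $\Lambda>d$. We call \emph{profile} a nonconstant nonnegative $C^2$ solution which is a nondecreasing function of the last coordinate $x\in[-1,1]$. Deducing an inequality from a uniqueness theorem is the approach of \cite{BV}, which concerns $\Lambda\le d$.

\smallskip\noindent 2) We take $y=u/u'$ as the unknown, where $'=d/dx$. It solves a second order equation which obeys a comparison principle if $-q/2\le y'\le1$. The lower bound comes from an identity of Pohozaev and Kazdan--Warner type \cite{KW}. It fails only for profiles supported in a hemisphere, and these are handled by a variant of the sliding method \cite{BN}.

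\smallskip\noindent 3) An exact identity compares $\Lambda-d$ with $\i/\|u\|_2^2$. For $p\le2+2/d$, we determine the sign of its remainder by concavity and reflection arguments. This gives a differential inequality for the optimal $\Phi$.

\medskip We can now state the results.

\begin{theorem}\label{Thm:Unique}
Let $d\ge1$ and $p\in(1,2^*)$. For each $\Lambda>d$, Equation~\eqref{EL} has exactly one profile $u_\Lambda$.
\end{theorem}

For $p>2$, this is a spherical counterpart of Kwong's theorem \cite{Kw}. See \cite{SW} for another use of Pohozaev functions in uniqueness problems. When $d=1$ and $p>2$, the statement amounts to the known monotonicity of a period function \cite{Ya,BDL}.

Let us define
\begin{equation}\label{gammastar}
\gamma_\star:=\frac{(d+1)\,(p-1)\,\big(2d-p\,(d-2)\big)}{(d+2)\,(d+3)}\,.
\end{equation}

\begin{theorem}\label{Thm:Main}
Let $d\ge1$ and $p\in(1,2^*)$. The map $\Lambda\mapsto s(\Lambda):=\e[u_\Lambda]/\|u_\Lambda\|_2^2$ is an increasing homeomorphism from $(d,\infty)$ onto $(0,s_\star)$. Define $\Phi_\star$ by
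\[
\Phi_\star(0):=0\,,\qquad\Phi_\star\big(s(\Lambda)\big):=\frac{\i[u_\Lambda]}{d\,\|u_\Lambda\|_2^2}\,.
\]
\begin{enumerate}
\item[(i)] Inequality~\eqref{Improved} holds if and only if $\Phi\le\Phi_\star$ on $[0,s_\star)$.
\item[(ii)] With $\Phi=\Phi_\star$, equality holds if and only if $u$ is constant or, up to a rotation, a multiple of some $u_\Lambda$.
\item[(iii)] The function $\Phi_\star$ is $C^1$ and strictly convex, and $\Phi_\star(s)=s+\frac12\,\gamma_\star\,s^2+o(s^2)$ as $s\to0$.
\end{enumerate}
\end{theorem}

Thus $\Phi_\star$ dominates the functions of \cite{DEKL,DE}. The gain is strict for all $d$ and $p$: their second derivatives at $0$ are at most $\frac{d\,(d+3)}{(d+1)(d+2)}\,\gamma_\star$, as shown in the Appendix.

The function $\Phi_\star$ is given through an ODE. The next result is in closed form.

\begin{theorem}\label{Thm:Explicit}
Let $d\ge1$ and $1<p\le2+2/d$. Inequality~\eqref{Improved} holds with $\Phi=\Phi_\gamma$ if and only if $\gamma\le\gamma_\star$, and equality then holds only for constants. In particular, if $\|u\|_2=1$,
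\[
\int_{\Sd}u^2\log u^2\,d\mu\le\frac{(d+2)(d+3)}{2\,(d+1)}\,\log\left(1+\frac{4\,(d+1)}{d\,(d+2)(d+3)}\,\|\nabla u\|_2^2\right).
\]
\end{theorem}

The number $\gamma_\star$ can be predicted from expansions near the constants such as those of \cite{Fr,BD}. What is new is that this local threshold is also the global one. For $2<p\le2+2/d$ and in the notation of \cite{BD}, the theorem says that $\lambda_{\mathrm T}(p,\theta)=d\,\theta$ exactly when $\theta\ge q/(q+\gamma_\star)$. Some restriction on $p$ is necessary: see Section~\ref{Sec:Open}. Finally, we obtain a sharp stability estimate.

\begin{corollary}\label{Cor:Stab}
Let $d\ge1$ and $1<p\le2+2/d$. Then
\[
\i-d\,\e\ge\frac{d\,\gamma_\star}2\,\frac{\e^2}{\|u\|_2^2}\quad\forall\,u\in\mathrm H^1(\Sd)\setminus\{0\}\,,
\]
and the constant $d\,\gamma_\star/2$ is optimal.
\end{corollary}

\section{Symmetrization and monotone profiles}

Let $v^*$ be the rearrangement of $v\ge0$ as a nondecreasing function of $x$. We use two classical facts, for which we refer to \cite{BZ}. First, $\i[v^*]\le\i[v]$. Second, if $d\ge2$, $\i[v^*]=\i[v]$ and $\nabla v^*\ne0$ a.e.~on $\{\inf v^*<v^*<\sup v^*\}$, then $v$ is a rotation of~$v^*$.

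Define the convex function
\begin{equation}\label{F}
F(\Lambda):=\sup\big\{\Lambda\,\e[v]-\i[v]\,:\,v\in\mathrm H^1(\Sd)\,,\ \|v\|_p=1\big\}\,.
\end{equation}

\begin{lemma}\label{Lem:Exist}
The supremum is attained for every $\Lambda>0$. If $\Lambda>d$ and $v$ is a maximizer, then so are $|v|$ and $|v|^*$, and a multiple of $|v|^*$ is a profile.
\end{lemma}

\begin{proof}
If $\|v\|_p=1$, then $\e\le\varepsilon\,\i+C_\varepsilon$ for every $\varepsilon>0$. This is trivial if $p>2$. It follows from the compact embedding $\mathrm H^1\subset\mathrm L^2$ if $p<2$, and from the inequalities of Jensen and Sobolev if $p=2$. Maximizing sequences are therefore bounded in $\mathrm H^1$, locally uniformly in $\Lambda$. Since $p$ is subcritical, a maximizer $v$ exists. Then $|v|$ and $|v|^*$ are maximizers too. For $\Lambda>d$, normalized multiples of $1+\varepsilon x$ show that $F(\Lambda)>0$, so maximizers are not constant.

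If $p\neq2$, a nonnegative maximizer solves $-\Delta v+\frac\Lambda q\,v=\kappa\,v^{p-1}$, and an integration shows that $\kappa\,q>0$. If $p=2$, it solves $-\Delta v=\Lambda\,v\log v+\kappa\,v$. In both cases a multiple of $v$ solves \eqref{EL}. It is $C^2$ by elliptic regularity, as $f$ is locally H\"older continuous.
\end{proof}

Let $\nu(x):=1-x^2$. On functions of $x$, the Laplacian is the ultraspherical operator $\mathcal Lu=\nu\,u''-d\,x\,u'$. The measure $d\mu$ becomes the probability measure $d\nu_d$ proportional to $\nu^{d/2-1}\,dx$, and $\i=\int\nu\,u'^2\,d\nu_d$. We use the constants
\begin{gather*}
\delta:=\Lambda-d\,,\qquad\alpha:=\frac\delta{d+2}\,,\qquad D:=2d-p\,(d-2)\,,\\
\sigma:=\frac D{d+2}\,,\qquad\tau:=\frac{d\,(p-1)}{d+2}\,,\qquad z_0:=1-\tau=\frac{2-q\,d}{d+2}\,.
\end{gather*}
All of them are positive, except possibly $z_0$, and
\begin{equation}\label{sigma}
\sigma=2\,z_0+q=1-\tfrac{d-2}d\,\tau\,.
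\end{equation}

Let $u$ be a profile, $J:=\{x\in[-1,1]:u(x)>0\}$ and $a:=\inf J$. Either $J=[-1,1]$ and we say that $u$ is \emph{positive}, or $J=(a,1]$ and we say that $u$ \emph{vanishes}. By elliptic regularity and rotational symmetry, $u$ is a smooth function of $x$ on $J$, poles included. The function $v=u'\ge0$ solves
\[
\nu\,v''-(d+2)\,x\,v'+\big(\Lambda\,f'(u)-d\big)\,v=0\,,
\]
which is a linear elliptic equation on a connected open subset of $\mathbb S^{d+2}$. By the strong maximum principle, $u'>0$ on $J$. We may thus define on $J$
\[
y:=\frac u{u'}>0\,,\qquad z:=y'=1-\frac{u\,u''}{u'^2}\,,\qquad\zeta:=z-z_0\,,\qquad\eta:=2\,z+q=\sigma+2\,\zeta\,.
\]

\begin{lemma}
With $P(z):=(2z+q)(1-z)=(\sigma+2\zeta)(\tau-\zeta)$, we have on $J$
\begin{equation}\label{Y}
\nu\,y''=(d+2)\,x\,\zeta+\delta\,y-\nu\,\frac{P(z)}y\,.
\end{equation}
In particular,
\begin{equation}\label{BC}
\zeta(1)=-\,\alpha\,y(1)\,,\qquad\text{and}\qquad\zeta(-1)=\alpha\,y(-1)\ \text{ if $u$ is positive}.
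\end{equation}
\end{lemma}

\begin{proof}
By \eqref{EL}, the function
\begin{equation}\label{V}
V:=\frac{\mathcal Lu}u=\frac{\nu\,(1-z)}{y^2}-\frac{d\,x}y\qquad\text{satisfies}\qquad y\,V'=-\Lambda\,u^q=q\,V-\Lambda\,.
\end{equation}
After multiplication by $y$, this reads
\[
-2x\,(1-z)-\nu\,z'-\frac{2\,\nu\,z\,(1-z)}y-d\,y+d\,x\,z=\frac{q\,\nu\,(1-z)}y-q\,d\,x-\Lambda\,y\,,
\]
which is \eqref{Y}.
\end{proof}

\begin{lemma}\label{Lem:Zero}
Assume that $u$ vanishes. Then $p<2$, and $u'\to0$ as $x\to a_+$. Let $m:=2/(2-p)$.
\begin{enumerate}
\item[(i)] If $a>-1$, then $y\sim(x-a)/m$ and $u'\sim A\,(x-a)^{m-1}$ for some $A>0$.
\item[(ii)] In all cases, $\liminf_{x\to a_+}y/(x-a)\le2-p<z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h:=-\Lambda f$ is positive and increasing for small $u>0$. We have $(\nu^{d/2}u')'=\nu^{d/2-1}h(u)$, and $\nu^{d/2}u'\to0$ at $a$. If $a>-1$, integrating $(\nu^du'^2)'=2\,\nu^{d-1}h(u)\,u'$ gives $\nu(a)\,u'^2\sim2\int_0^uh$. If $a=-1$, a direct integration gives $u'\le C\,h(u)$ near $a$. In both cases $u'\to0$. If $p\ge2$, we get $u'\le C\,u\,|\log u|$, so that $\log|\log u|$ is bounded near $a$, which is absurd.

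Hence $p<2$, and $z_0-(2-p)=2\,(p-1)/(d+2)>0$. If $a>-1$, then $(u^{1/m})'$ has a positive limit at $a$, which gives (i) and (ii). If $a=-1$, then $(u^{2-p})'\le C$, so $u\le C\,(1+x)^{1/(2-p)}$. A bound $y\ge c\,(1+x)$ near $-1$ implies that $u\,(1+x)^{-1/c}$ is nonincreasing there, and this forces $c\le2-p$.
\end{proof}

Since $\nu\,u''=d\,x\,u'-\Lambda f(u)$ is bounded, it follows for every profile that
\begin{equation}\label{Ends}
\nu^{d/2+1}\,u'^2\quad\text{and}\quad\nu^{d/2+1}\,u'^2\,z\quad\text{tend to $0$ at both ends of $J$}.
\end{equation}

\section{Comparison principles: proof of Theorem~\ref{Thm:Unique}}

Existence follows from Lemma~\ref{Lem:Exist}. Uniqueness depends on the sign of $P(z)$, which we determine first.

\begin{lemma}\label{Lem:Slope}
Every profile satisfies $z\le1$, that is, $u$ is convex in $x$. Hence $y\le x-a$ if $u$ vanishes. Moreover:
\begin{enumerate}
\item[(i)] if $D+q\,\delta>0$, then $\eta>0$ on $(a,1)$;
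\item[(ii)] if $D+q\,\delta=0$, then $a=0$ and $y=-\,q\,x/2$;
\item[(iii)] if $D+q\,\delta<0$, then $\eta<0$ on $(a,1)$ and $a\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(x_1,x_2)$ is a component of $\{z>1\}\cap(a,1)$. The function $N:=(d+2)\,\tau\,x+\delta\,y$ is increasing on it, and $\nu\,z'=N$ wherever $z=1$. By \eqref{BC}, $x_2<1$. Thus $N(x_2)\le0$ and $N(x_1+)<0$. There are three cases. If $x_1>a$, this contradicts $z'(x_1)\ge0$. If $x_1=-1\in J$, it contradicts $N(-1)=(d+2)(z(-1)-1)\ge0$. If $x_1=a\notin J$, then $u'$ is positive and decreasing on $(a,x_2)$, although it tends to $0$ at $a$. Hence $z\le1$.

Next, \eqref{Y} shows that the Pohozaev function $K:=\nu^{d/2+1}\,u'^2\,\eta$ satisfies
\begin{equation}\label{K}
K'=\nu^{d/2}\,u'^2\,w\,,\qquad w:=2\,\delta\,y-D\,x\,,\qquad w'=\delta\,\eta-(D+q\,\delta)\,.
\end{equation}
By \eqref{Ends}, $K$ vanishes at both ends of $J$. At an interior minimum of $K$ we have $w=0$ and $w'\ge0$, so $\delta\,\eta\ge D+q\,\delta$. Likewise, $\delta\,\eta\le D+q\,\delta$ at an interior maximum. This gives the sign of $\eta$ in (i) and (iii). In case (ii) it gives $K\equiv0$, hence $w\equiv0$, which determines $y$ and $a$. Finally, if $a<0$, then $K'>0$ on $(a,0)$, which is impossible in case (iii).
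\end{proof}

Let $u_1$ and $u_2$ be two profiles for the same $\Lambda$. It suffices to prove that $J_1=J_2$ and $y_1=y_2$. Indeed, $u_1/u_2$ is then constant, and $u(1)$ is determined by $\Lambda\,f(u(1))/u(1)=d/y(1)$. The case $D+q\,\delta=0$ is settled by Lemma~\ref{Lem:Slope}.

\subsection{The case $D+q\,\delta>0$}

This case includes all $p\ge2$, and $P(z_1),P(z_2)\ge0$. Assume that $J_2\subset J_1$ and let $\phi:=y_1-y_2$, which extends continuously to $[a_2,1]$. At an interior positive maximum of $\phi$ we would have $z_1=z_2$ and
\[
\nu\,\phi''=\Big(\delta+\frac{\nu\,P(z_1)}{y_1\,y_2}\Big)\,\phi>0\,,
\]
a contradiction. At a pole which belongs to $J_2$, \eqref{BC} gives $\phi'(\pm1)=\mp\,\alpha\,\phi(\pm1)$. Thus $\phi$ attains no positive maximum in $J_2$ and, for the same reasons, no negative minimum. If $J_1=J_2$, either this interval is closed or $\phi(a_2)=0$, and therefore $\phi\equiv0$.

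Otherwise $a_2\in J_1\setminus J_2$ and $\max\phi=\phi(a_2)=y_1(a_2)$. Then $y_2\ge y_1-y_1(a_2)$, so
\[
\liminf_{x\to(a_2)_+}\frac{y_2}{x-a_2}\ge z_1(a_2)\,.
\]
We have $z_1(a_2)>-q/2=1/m$ if $a_2>-1$, and $z_1(a_2)>z_0$ if $a_2=-1$. Both contradict Lemma~\ref{Lem:Zero}.

\subsection{The case $D+q\,\delta<0$}

Now every profile has $a\ge0$ and $\zeta<0$. By \eqref{K} and Lemma~\ref{Lem:Zero}~(i), $\eta/(x-a)$ tends to $-D\,a/\big((2m-1)\,\nu(a)\big)$ as $x\to a_+$. Since $z=1/m+\eta/2$,
\begin{equation}\label{Expansion}
y=\frac{x-a}m-\frac D{4\,(2m-1)}\,\frac a{\nu(a)}\,(x-a)^2+o\big((x-a)^2\big)\,.
\end{equation}
Extend $y_1$ and $y_2$ by $0$, and suppose that $y_1>y_2$ somewhere. For $k\in(0,1]$, let
\[
y^{(k)}(x):=k^{-1}\,y_2\big(1-k\,(1-x)\big)\,.
\]
The minimum of $y^{(k)}-y_1$ on $[a_1,1]$ is continuous in $k$, positive for small $k$ and negative for $k=1$. For some $k\in(0,1)$ we therefore have $y^{(k)}\ge y_1$ on $[a_1,1]$, with equality at a point $\bar x$. We rule out each position of $\bar x$.

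If $\bar x=1$, then \eqref{BC} gives $(y^{(k)}-y_1)'(1)=\alpha\,(1-k)\,y_1(1)>0$, which is impossible.

If $a_1<\bar x<1$, write \eqref{Y} as
\[
y\,y''+P(z)=(d+2)\,\zeta\,\kappa\,\frac x{1+x}+\delta\,\kappa^2\,\frac{1-x}{1+x}\,,\qquad\kappa:=\frac y{1-x}\,.
\]
The values of $\kappa$ and $z$ are the same for $y_1$ at $\bar x$ and for $y_2$ at $\hat x:=1-k\,(1-\bar x)>\bar x$. For fixed $\kappa>0$ and $\zeta<0$, the right-hand side is strictly decreasing in $x$. Hence $(y_2\,y_2'')(\hat x)<(y_1\,y_1'')(\bar x)$. This means that $(y^{(k)}-y_1)''(\bar x)<0$, which is impossible.

If $\bar x=a_1$, then $y^{(k)}$ vanishes at $a_1$ and is positive to its right. Thus $1-a_2=k\,(1-a_1)$, so $a_2>a_1$ and
\[
\frac{k\,a_2}{\nu(a_2)}=\frac{a_2}{(1-a_1)(1+a_2)}>\frac{a_1}{\nu(a_1)}\,.
\]
By \eqref{Expansion}, $y^{(k)}<y_1$ just to the right of $a_1$, which is again impossible.

Hence $y_1\le y_2$. Exchanging the two profiles completes the proof.\qed

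\section{The shape of the profiles and an integral identity}

The next proof uses a concave envelope, in the spirit of \cite{ALL}.

\begin{lemma}\label{Lem:Concave}
If $u$ is positive, then $y$ is concave and $\delta\,y(-1)\,y(1)\le\sigma\,\tau$.
\end{lemma}

\begin{proof}
We are in case (i) of Lemma~\ref{Lem:Slope}, so $P(z)\ge0$. If $y$ is not concave, there are an affine function $\ell\ge y$ on $[-1,1]$, of slope $c$, and points $x_1<x_2$ at which $\ell=y$, with $\ell>y$ in between. At a maximum point $x_3$ of $\ell-y$ on $[x_1,x_2]$, we have $z=c$ and $y''\ge0$. In particular $P(c)\ge0$. The function
\[
R:=(d+2)\,(c-z_0)\,x+\delta\,\ell-P(c)\,\nu/\ell
\]
is convex, because $(\nu/\ell)''=-\,2\,\ell(1)\,\ell(-1)/\ell^3<0$. At an interior contact point, $R=\nu\,y''\le0$. If $\pm1$ is a contact point, then $R(\pm1)=\pm\,(d+2)\,(c-z(\pm1))\le0$ by~\eqref{BC}. Hence $R(x_3)\le0$. But $y(x_3)<\ell(x_3)$ and \eqref{Y} give $0\le(\nu\,y'')(x_3)<R(x_3)$, a contradiction.

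By \eqref{BC}, $\zeta$ vanishes at some $x_*\in(-1,1)$. At this point \eqref{Y} gives $\delta\,y^2\le\sigma\,\tau\,\nu$. On the other hand, concavity gives $y\ge\frac{1+x}2\,y(1)+\frac{1-x}2\,y(-1)\ge\sqrt{\nu\,y(1)\,y(-1)}$.
\end{proof}

\begin{lemma}\label{Lem:Vanish}
If $u$ vanishes, then $0\le z\le z_0$ on $J$.
\end{lemma}

\begin{proof}
Let $Y:=y-z_0\,x$, and suppose that $Y'(\bar x)>0$ at some point. By \eqref{BC}, the maximum of $Y$ on $[\bar x,1]$ is attained at an interior point $x_2$. By Lemma~\ref{Lem:Zero}~(ii), the minimum of $Y$ on $[a,x_2]$ is attained at a point $x_1$ with $Y(x_1)<\min\{Y(a),Y(x_2)\}$. At critical points of $Y$, \eqref{Y} reads $\nu\,y\,Y''=\delta\,y^2-\sigma\,\tau\,\nu$. The concave function $E:=\sqrt{\sigma\,\tau\,\nu/\delta}-z_0\,x$ therefore satisfies $E(x_1)\le Y(x_1)$ and $E(x_2)\ge Y(x_2)$. Also $E(a)\ge Y(a)$, since $y(a)=0$. This contradicts the concavity of $E$, and so $z\le z_0$.

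In cases (i) and (ii) of Lemma~\ref{Lem:Slope}, $z\ge-q/2>0$. In case (iii), let $g:=1/y$ and $Z:=\nu^{d/2+1}\,u^2\,g'=-\,\nu^{d/2+1}\,u'^2\,z$. Since $V=\nu\,(g'+g^2)-d\,x\,g$, \eqref{V} gives
\[
Z'=\nu^{d/2}\,u^2\,g\,\big(2\,x\,g+d-\Lambda\,u^q\big)\,.
\]
At a positive maximum of $Z$, the last factor would vanish and have a nonpositive derivative. But this derivative is $2\,g+2\,x\,g'-q\,\Lambda\,u^q\,g$, which is positive because $x>0$, $g'>0$ and $q<0$. By \eqref{Ends}, we conclude that $Z\le0$.
\end{proof}

\begin{proposition}\label{Prop:Identity}
Let $\rho:=\frac{d+1}{d+3}\,\tau$. Every profile satisfies
\begin{equation}\label{Identity}
d\,\big(\delta\,\|u\|_2^2-\gamma_\star\,\i\big)=\int_JH\,\nu^2\,u'^2\,d\nu_d\,,
\end{equation}
where $H:=2\,\alpha\,(1-\rho)\,(2-z)-\zeta\,\big((d+1)\,(\sigma+z)+2\,\rho\big)$.
\end{proposition}

\begin{proof}
We have $\int_J(\nu\,G'-d\,x\,G)\,d\nu_d=0$ whenever $\nu^{d/2}\,G$ vanishes at both ends of~$J$. By the previous lemmas $z$ is bounded, so we may take successively
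\[
G=x\,u^2\,,\qquad G=\nu\,u\,u'\,,\qquad G=\nu\,\zeta\,u\,u'\,,\qquad G=x\,\nu\,\eta\,u'^2\,.
\]
Let $M:=\int_Jx\,\nu\,u\,u'\,d\nu_d$ and $\langle\psi\rangle:=\int_J\psi\,\nu^2\,u'^2\,d\nu_d$. We use $(u\,u')'=(2-z)\,u'^2$, together with \eqref{Y} for the third choice and \eqref{K} for the fourth, and find
\begin{align*}
d\,\|u\|_2^2&=(d+1)\int_J\nu\,u^2\,d\nu_d+2\,M\,,\\
(d+2)\,M&=\langle2-z\rangle\,,\\
\delta\int_J\nu\,u^2\,d\nu_d&=\langle P(z)-\zeta\,(2-z)\rangle=\langle\sigma\,\tau-\zeta\,(\sigma+z)\rangle\,,\\
D\,\i&=2\,\delta\,M+\langle D+\eta\rangle=2\,\delta\,M+\langle(d+3)\,\sigma+2\,\zeta\rangle\,.
\end{align*}
Multiply the first line by $\delta$, subtract $\rho$ times the fourth, and insert the other two. Since $\rho\,D=d\,\gamma_\star$ and $\rho\,(d+3)=(d+1)\,\tau$, the result is \eqref{Identity}.
\end{proof}

\section{The optimal inequality in the range $p\in(1,2^*)$: proof of Theorem~\ref{Thm:Main}}

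\noindent\textbf{$1^{\rm st}$ step: the branch.} Let $v_\Lambda:=u_\Lambda/\|u_\Lambda\|_p$ for $\Lambda>d$, $v_d:=1$, and $t(\Lambda):=\e[v_\Lambda]$. For every $\Lambda\ge d$, $v_\Lambda$ is the only maximizer in \eqref{F} which is a nonnegative nondecreasing function of $x$. This follows from Lemma~\ref{Lem:Exist}, Theorem~\ref{Thm:Unique} and the equality case of \eqref{GNS}.

If $\Lambda_n\to\Lambda$, then $(v_{\Lambda_n})$ is bounded in $\mathrm H^1$. By continuity of $F$, each weak limit is such a maximizer, and the energies converge. Hence $\Lambda\mapsto v_\Lambda$ is continuous from $[d,\infty)$ to $\mathrm H^1$. It is also injective, since $y$ determines $\delta$ through \eqref{Y}. Therefore
\[
F(\Lambda')>F(\Lambda)+(\Lambda'-\Lambda)\,t(\Lambda)\qquad\text{for distinct }\Lambda,\Lambda'\ge d\,.
\]
It follows that $t$ is continuous and strictly increasing, with $F'=t$ and $F(d)=t(d)=0$. Its limit at infinity is $\lim F(\Lambda)/\Lambda=\sup\{\e[v]:\|v\|_p=1\}=:t_\star$. Concentrating functions show that $t_\star=1/q$ if $p>2$ and $t_\star=\infty$ otherwise, and this supremum is not attained. So $t$ is a homeomorphism from $[d,\infty)$ onto $[0,t_\star)$. We denote its inverse by $\Lambda(t)$. The assertion on $s(\Lambda)=t/(1-q\,t)$ follows.

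\medskip\noindent\textbf{$2^{\rm nd}$ step: the inequality.} Define $\varphi$ by
\[
d\,\varphi(t):=\i[v_{\Lambda(t)}]=t\,\Lambda(t)-F(\Lambda(t))=\int_0^t\Lambda(t')\,dt'\,.
\]
Then $\varphi$ is $C^1$ and strictly convex, and so is its perspective transform $\Phi_\star(s)=(1+q\,s)\,\varphi\big(s/(1+q\,s)\big)$. Differentiating, we get
\begin{equation}\label{ODE}
(1+q\,s)\,\Phi_\star'(s)=1+q\,\Phi_\star(s)+\frac\delta d\qquad\text{at }s=s(\Lambda)\,,
\end{equation}
and $\Phi_\star'(0)=1$. If $\|u\|_p=1$ and $t=\e[u]$, then \eqref{F} gives
\[
\i[u]\ge t\,\Lambda(t)-F(\Lambda(t))=d\,\varphi(t)\,.
\]
This is \eqref{Improved} with $\Phi=\Phi_\star$. Each $v_\Lambda$ achieves equality, which proves (i).

\medskip\noindent\textbf{$3^{\rm rd}$ step: equality.} If equality holds, $u$ is a maximizer for $\Lambda=\Lambda(t)$. If $t=0$, it is constant. Otherwise $|u|^*=v_\Lambda$ and $\i[|u|]=\i[v_\Lambda]$. For $d\ge2$, $|u|$ is a rotation of $v_\Lambda$ by \cite{BZ}, since $v_\Lambda'>0$ on $J$. For $d=1$, the two functions solve the same autonomous ODE in the angle and have the same maximum. After a rotation they agree where $v_\Lambda>0$, and hence everywhere by equimeasurability. Finally $u$ has a constant sign, because $\{|u|>0\}$ is open and connected. This proves (ii).

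\medskip\noindent\textbf{$4^{\rm th}$ step: expansion at the origin.} Let $\Lambda\to d$, so that $v_\Lambda\to1$ in $\mathrm H^1$. A vanishing profile has $y\le2$, hence $\i\ge\frac14\int\nu\,u^2\,d\nu_d$. So $u_\Lambda$ is positive for $\Lambda$ close to $d$. Since $-q/2\le z\le1$, the difference $y(1)-y(-1)$ is bounded, and Lemma~\ref{Lem:Concave} gives $y(\pm1)=O(\delta^{-1/2})$. By \eqref{BC} and concavity, $\sup|\zeta|=O(\delta^{1/2})$. Thus $H\to0$ uniformly, and \eqref{Identity} yields
\[
\frac\delta d=\big(\gamma_\star+o(1)\big)\,\Phi_\star(s)=\gamma_\star\,s+o(s)\,.
\]
By \eqref{ODE}, $\Phi_\star'(s)=1+\gamma_\star\,s+o(s)$, which proves (iii).\qed

\section{Sharp explicit inequalities in the range $p\in(1,2+2/d\,]$}

The condition $p\le2+2/d$ means that $\tau\le1$, or equivalently $z_0\ge0$. We assume it in the first two subsections.

\subsection{A reflection argument}

\begin{lemma}\label{Lem:Reflection}
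If $u$ is a positive profile, then $\int_{-1}^1\zeta\,\nu^2\,u'^2\,d\nu_d\le0$.
\end{lemma}

\begin{proof}
We claim that $\omega(x):=y(x)-y(-x)-2\,z_0\,x$ is nonpositive on $[0,1]$. Suppose that $\omega$ has a positive maximum at $x$, and write $y_\pm:=y(\pm x)$ and $P_\pm:=P(z(\pm x))$. Then $y_+-y_->2\,z_0\,x\ge0$. Since $\omega(0)=0$ and $\omega'(1)=-\,\alpha\,(y(1)-y(-1))$, we have $0<x<1$. From $\omega'(x)=0$ and the concavity of $y$ we get
\[
\xi:=\zeta(-x)=-\,\zeta(x)\ge0\,.
\]
Let $b:=\sigma-2\,\tau$. Then $P=\sigma\,\tau-b\,\zeta-2\,\zeta^2$, so $P_+-P_-=2\,b\,\xi$. By \eqref{Y},
\[
0\ge\nu\,\omega''(x)=\delta\,(y_+-y_-)+\nu\,\Big(\frac{P_-}{y_-}-\frac{P_+}{y_+}\Big)\,,
\]
that is,
\[
2\,b\,\xi\ge(y_+-y_-)\,\Big(\frac{\delta\,y_+}\nu+\frac{P_-}{y_-}\Big)>0\,.
\]
Hence $b>0$. By \eqref{sigma}, $z_0-b=2\,(d-1)\,\tau/d\ge0$. Thus $y_+-y_->2\,b\,x$, and
\begin{equation}\label{xi}
\xi>x\,\Big(\delta\,y_-+\frac{P_-}{y_-}\Big)\,.
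\end{equation}

We now prove the opposite inequality. On $[-1,-x]$ we have $z\ge z_0+\xi\ge b+\xi>0$. Therefore
\[
\xi\le\zeta(-1)=\alpha\,y(-1)\le\alpha\,y_-\qquad\text{and}\qquad y_-\ge(1-x)\,(b+\xi)\,.
\]
The first bound and \eqref{xi} give $x<1/(d+2)\le1/3$. The second then gives $b+\xi\le\frac32\,y_-$. On $[-x,x]$ we have $y\ge y_-$ and $|\zeta|\le\xi\le\alpha\,y$, so \eqref{Y} implies $-z'\le P(z)/y_-$. On the same interval,
\[
P(z)\le\sigma\,\tau+b\,\xi=P_-+2\,\xi\,(b+\xi)\le P_-+3\,\alpha\,y_-^2\le P_-+\delta\,y_-^2\,.
\]
Integrating $-z'$ over $[-x,x]$ gives $2\,\xi\le2\,x\,(P_-/y_-+\delta\,y_-)$. This contradicts \eqref{xi} and proves the claim.

An integration by parts now yields
\[
\int_{-1}^1\zeta\,\nu^2\,d\nu_d=(d+2)\int_0^1x\,\nu\,\omega\,d\nu_d\le0\,.
\]
Finally, $\zeta$ is nonincreasing and vanishes at some $x_*$, while $u'^2$ is nondecreasing by Lemma~\ref{Lem:Slope}. Hence $\zeta\,u'^2\le\zeta\,u'(x_*)^2$ on $[-1,1]$, and the result follows.
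\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Explicit} and of Corollary~\ref{Cor:Stab}}

\begin{proposition}\label{Prop:Gap}
Every profile satisfies $\delta\,\|u\|_2^2>\gamma_\star\,\i$.
\end{proposition}

\begin{proof}
We use \eqref{Identity}, where $0<\rho<1$. If $u$ vanishes, then $H>0$ by Lemma~\ref{Lem:Vanish}.

If $u$ is positive, then $(\zeta(-1)-\zeta)\,(\zeta-\zeta(1))\ge0$. With \eqref{BC} and Lemma~\ref{Lem:Concave}, this gives
\[
\zeta^2\le\big(\zeta(1)+\zeta(-1)\big)\,\zeta+\frac{\alpha\,\sigma\,\tau}{d+2}\,.
\]
Since $2-z=1+\tau-\zeta$, we obtain $H\ge\alpha\,C_0-C_1\,\zeta$, with the constants
\begin{align*}
C_0&:=2\,(1-\rho)\,(1+\tau)-\tfrac{d+1}{d+2}\,\sigma\,\tau\,,\\
C_1&:=2\,\alpha\,(1-\rho)+2\,\rho+(d+1)\,\big(\sigma+z_0+\zeta(1)+\zeta(-1)\big)\,.
\end{align*}
We have $C_1>0$, because $z_0\ge0$, $\zeta(-1)>0$ and $\zeta(1)\ge-\,\sigma/2$. As $1+\tau\ge2\,\tau$,
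\[
\frac{C_0}\tau\ge4\,\Big(1-\frac{d+1}{d+3}\,\tau\Big)-\frac{d+1}{d+2}\,\Big(1-\frac{d-2}d\,\tau\Big)\,.
\]
The right-hand side is affine in $\tau$. It is positive at $\tau=0$, and at $\tau=1$ it equals $\frac{2\,(3d^2+4d-3)}{d\,(d+2)(d+3)}>0$. Thus $C_0>0$, and Lemma~\ref{Lem:Reflection} completes the proof.
\end{proof}

By Proposition~\ref{Prop:Gap} and \eqref{ODE},
\[
(1+q\,s)\,\Phi_\star'>1+(q+\gamma_\star)\,\Phi_\star\quad\text{on }(0,s_\star)\,.
\]
Let $r:=\frac1q\log(1+q\,s)\ge0$, with $r:=s$ if $q=0$. The left-hand side is $d\Phi_\star/dr$, and an integration gives
\[
\Phi_\star(s)>\int_0^re^{(q+\gamma_\star)\,r'}\,dr'=\Phi_{\gamma_\star}(s)\ge\Phi_\gamma(s)\qquad\text{for }s>0\text{ and }\gamma\le\gamma_\star\,.
\]
If $\gamma>\gamma_\star$, then $\Phi_\gamma(s)>\Phi_\star(s)$ for small $s>0$, by Theorem~\ref{Thm:Main}~(iii). Theorem~\ref{Thm:Explicit} now follows from Theorem~\ref{Thm:Main}~(i).

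For the corollary, we have $\gamma_\star=\frac{(d+1)(d+2)}{d\,(d+3)}\,\sigma\,\tau>\sigma\,\tau$, while $\sigma\,\tau-q=(1-\tau)\,(2-\sigma)\ge0$ by \eqref{sigma}. Hence $\Phi_{\gamma_\star}''(s)=\gamma_\star\,e^{(\gamma_\star-q)\,r}\ge\gamma_\star$, and $\Phi_\star(s)\ge s+\frac12\,\gamma_\star\,s^2$. The constant is optimal by Theorem~\ref{Thm:Main}~(iii).\qed

\subsection{An open problem}\label{Sec:Open}

Unlike Theorem~\ref{Thm:Main}, Theorem~\ref{Thm:Explicit} cannot hold in the whole subcritical range. For $p>2$, a bump of width $\varepsilon$ has $\i/\|u\|_2^2$ of order $\varepsilon^{-2}$ and $1+q\,s$ of order $\varepsilon^{-dq/p}$. So \eqref{Improved} with $\Phi_\gamma$ requires $\gamma\le D/d$. For $\gamma=\gamma_\star$, this means
\[
p\le1+\frac{(d+2)(d+3)}{d\,(d+1)}\,.
\]
We do not claim that the bound $2+2/d$ is sharp. For which exponents above it does $\Phi_{\gamma_\star}\le\Phi_\star$ remain true?

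\appendix
\section{A comparison with the constants given by flows}

The improvement functions of \cite{DEKL,DE} depend on the parameter $\beta$ of a diffusion flow, with $\beta=1$ for the heat flow. Their second derivative at $0$ is $\gamma(\beta)/(2\beta^2)$ in \cite{DEKL} and $\gamma(\beta)/\beta^2$ in \cite{DE}. According to \cite[Appendix~A]{DEKL},
\[
\gamma(\beta)=-\,\mathsf a\,\beta^2+2\,\mathsf b\,\beta-1\,,\qquad\mathsf a=2-p+\Big[\frac{(d-1)(p-1)}{d+2}\Big]^2,\qquad\mathsf b=\frac{d+3-p}{d+2}\,.
\]
Completing the square in $1/\beta$, we find for every $\beta\neq0$ that
\[
\frac{\gamma(\beta)}{\beta^2}\le\mathsf b^2-\mathsf a=\sigma\,\tau=\frac{d\,(d+3)}{(d+1)(d+2)}\,\gamma_\star<\gamma_\star\,.
\]
For the logarithmic Sobolev inequality, the successive values of $\gamma$ in \eqref{Phigamma} are as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|ccc}
&\text{general }d&d=1&d=2&d=3\\\hline
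\text{\cite{DEKL}}&\frac{4d-1}{2\,(d+2)^2}&1/6&7/32&11/50\\
\text{\cite{DE,BDS}}&\frac{4d-1}{(d+2)^2}&1/3&7/16&11/25\\
\text{optimal (Theorem~\ref{Thm:Explicit})}&\frac{4\,(d+1)}{(d+2)(d+3)}&2/3&3/5&8/15
\end{array}
\]

\end{document}
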